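\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Sign-changing self-similar layers]{Existence of sign-changing self-similar layers for the supercritical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation for backward self-similar blow-up profiles of $u_t=\Delta u+|u|^{p-1}u$:
\[
-\Delta w+\frac12y\cdot\nabla w+\frac{w}{p-1}=|w|^{p-1}w\quad\text{in }\R^N.
\]
Let $N\geq5$ and $\frac{N+2}{N-2}<p\leq3$, or $N=4$ and $3<p<5$. We prove that there are infinitely many nonradial sign-changing solutions which are $O(|y|^{-2/(p-1)})$ at infinity. They form layers concentrating along a product of spheres. The exponent is fixed and need not be close to a critical value. In particular, the cubic equation has such profiles in every supercritical dimension, and localized self-similar blow-up occurs above the Lepin exponent.

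A symmetry reduction leads to a weighted Dirichlet problem in a thin domain of lower dimension, where $p$ is subcritical or critical. We solve it by a minimax argument which requires neither uniqueness nor non-degeneracy for the limit problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Backgrounds}
The semilinear heat equation
\begin{equation}\label{heat}
u_t=\Delta u+|u|^{p-1}u\quad\text{in }\R^N\times(0,T),\qquad p>1,
\end{equation}
is a basic model for the formation of singularities. Put $\beta=\frac1{p-1}$. The function $u(y,t)=(T-t)^{-\beta}w(y/\sqrt{T-t})$ solves \eqref{heat} exactly when
\begin{equation}\label{eqw}
-\Delta w+\frac12y\cdot\nabla w+\beta w=|w|^{p-1}w\quad\text{in }\R^N.
\end{equation}
We call a bounded solution of \eqref{eqw} a \emph{profile}, and we call it \emph{localized} if it is nonzero and tends to zero at infinity. By the work of Giga and Kohn \cite{GK}, profiles are the limits of rescalings at type I singularities, and for $(N-2)p\leq N+2$ the only profiles are $0$ and $\pm\beta^\beta$.

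In the supercritical case the theory of positive radial profiles is governed by the Sobolev, Joseph--Lundgren and Lepin exponents
\[
p_S=\frac{N+2}{N-2},\qquad p_{JL}=1+\frac4{N-4-2\sqrt{N-1}},\qquad p_L=1+\frac6{N-10},
\]
where $p_{JL}=p_L=\infty$ if $N\leq10$. For $p_S<p<p_{JL}$ there are infinitely many such profiles, by results of Troy \cite{T}, Lepin \cite{Le} and Budd and Qi \cite{BQ}. Collot, Rapha\"el and Szeftel \cite{CRS} gave another construction for $N=3$ and proved finite-codimensional stability. For $p_{JL}<p<p_L$, Pol\'a\v cik and Quittner \cite{PQ} showed that there are only finitely many. For $p>p_L$, Mizoguchi \cite{M} proved that the constant is the only one.

Much less is known without positivity and radial symmetry. Wang, Wei and Wu \cite{WWW} developed an entropy theory for general profiles. Nonradial blow-up solutions of \eqref{heat} were built in \cite{Co,MRS,DMW,DMWZ}, but these are of type II or are modelled on a radial profile in fewer variables. Every nonconstant profile that we know of in the literature is, up to sign, a positive radial function of some of the variables. This leaves two questions.
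\begin{itemize}
\item[(Q1)] Can a profile change sign?
\item[(Q2)] Is there any localized profile when $p>p_L$?
\end{itemize}
We answer both affirmatively, for every exponent in an explicit range.

Our starting point is the idea used by Guo, Liu and Peng \cite{GLP} for supercritical Lane--Emden systems, and earlier in \cite{WY,ACP} for a single equation. Rotational symmetry turns a supercritical problem into a weighted problem in lower dimension. A peak of the weighted problem is held in place by the competition between the weight and the Dirichlet boundary, and it lifts to a layer along a product of spheres. In \cite{GLP} the small parameter is the distance to a critical hyperbola. Equation \eqref{eqw} with fixed $p$ has neither a boundary nor a small parameter. We create both by prescribing a nodal cone of high degree.

\subsection{Setting and assumptions}
Throughout the paper we assume that
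\begin{equation}\label{P}
N\geq5\ \text{ and }\ p_S<p\leq3,\qquad\text{or}\qquad N=4\ \text{ and }\ 3<p<5.
\end{equation}
Set
\[
D=\frac{2(p+1)}{p-1}=2+4\beta,\qquad j=\Big\lfloor\frac{D+1}2\Big\rfloor .
\]
Thus $p+1=\frac{2D}{D-2}$, and \eqref{P} says that $4\leq D<N$ or $3<D<N=4$. We have $2j-1\leq D<2j+1$ and $4\leq2j\leq N$. Write
\[
y=(z_1,\dots,z_j,y')\in\mathbb C^j\times\R^{N-2j},\qquad z_k=x_ke^{\mathrm i\varphi_k},\quad x_k=|z_k|.
\]
The reduced variable $x=(x_1,\dots,x_d)$ ranges over a domain $\Omega\subset\R^d$, defined as follows.
\begin{itemize}
\item If $N=2j$, then $d=j$, $l=0$ and $\Omega=(0,\infty)^j$.
\item If $N=2j+1$, then $d=j+1$, $l=0$, $x_d=y'$ and $\Omega=(0,\infty)^j\times\R$.
\item If $N\geq2j+2$, then $d=j+1$, $l=N-2j-1$, $x_d=|y'|$ and $\Omega=(0,\infty)^{j+1}$.
\end{itemize}
Put $n=d+1$. Checking $j=2$ directly, and using $2j-1\geq j+2$ for $j\geq3$, we find
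\begin{equation}\label{range}
3\leq n\leq D<d+j,\qquad\text{and } D=n\text{ only if }n\in\{4,5\}.
\end{equation}
In particular $p\leq\frac{n+2}{n-2}$. Define
\[
a(x)=x_1\cdots x_j\,x_d^{\,l}\,e^{-|x|^2/4},\qquad m(x)=\big(x_1^{-2}+\dots+x_j^{-2}\big)^{1/2}.
\]
For $\kappa\in\mathbb N$ and $\e=1/\kappa$, we look for solutions of the form
\begin{equation}\label{lift}
w(y)=\kappa^{2\beta}\,v\big(x,\kappa(\varphi_1+\dots+\varphi_j)\big),
\end{equation}
where $v(x,\theta)$ is odd and $2\pi$-periodic in $\theta$. This leads to the $n$-dimensional problem
\begin{equation}\label{eqv}
\begin{cases}
L_\e v:=-\e^2a^{-1}\operatorname{div}_x(a\nabla_xv)-m^2v_{\theta\theta}+\e^2\beta v=v^p,\quad v>0&\text{in }\Omega\times(0,\pi),\\
v=0&\text{on }\Omega\times\{0,\pi\}.
\end{cases}
\end{equation}
The concentration point will be the point $x_*\in\Omega$ with
\[
x_1=\dots=x_j=r_*:=\sqrt{2(d+j-D)/j},\qquad\text{and }\ x_d=\sqrt{2l}\ \text{ if }N>2j.
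\]
We denote by $\Sigma\subset\R^N$ the set of points lying over $x_*$. It is a product of $j$ circles and, when $l\geq1$, an $l$-dimensional sphere.

\subsection{Main results}
We first state the result for the weighted problem.

\begin{Thm}\label{th1}
Assume \eqref{P}. There are $\e_0,c>0$ such that, for every $\e\in(0,\e_0)$, problem \eqref{eqv} has a bounded solution $v_\e\in C^2(\Omega\times[0,\pi])$ with $\sup v_\e\geq c$. Moreover, for all $\varrho>0$ and $k>0$,
\[
\sup_{|x-x_*|\geq\varrho}v_\e=o(\e^k)\quad\text{as }\e\to0.
\]
\end{Thm}

\begin{Rem}
The location of the peak is decided by the function $am^{D-d}$, whose second factor records the effect of the Dirichlet boundary. It plays the role of the ground energy function of Wang and Zeng \cite{WZ}. The point $x_*$ is not a local minimum of this function, and we do not know whether the ground states of the limit problem are unique or non-degenerate. So we use neither local minimization nor a Lyapunov--Schmidt reduction.

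For Schr\"odinger equations this difficulty was overcome in \cite{DPR,BT}, by arguments involving a barycenter. We tie the barycenter to an additional finite-dimensional variable, in the spirit of the augmented functional of \cite{J}, and show that the tie is inactive at the critical point. We also use the truncation of del Pino and Felmer \cite{DF}, the concentration argument of Lions \cite{Li} and, when $D=n$, the test functions of Aubin \cite{A}. Using the order of a symmetry as a large parameter is an idea of Wei and Yan, see \cite{WY}. Circle actions combined with a sign-reversing symmetry were used by Clapp \cite{Cl} for the critical equation.
\end{Rem}

Through \eqref{lift}, Theorem \ref{th1} gives our main result.

\begin{Thm}\label{th2}
Assume \eqref{P}. For every sufficiently large integer $\kappa$, equation \eqref{eqw} has a solution $w_\kappa\in C^2(\R^N)$ with the following properties.
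\begin{itemize}
\item[(i)] At every point, $w_\kappa$ has the same sign as $\operatorname{Im}(z_1\cdots z_j)^\kappa$.
\item[(ii)] $|w_\kappa(y)|\leq C_\kappa(1+|y|)^{-2/(p-1)}$.
\item[(iii)] $\|w_\kappa\|_\infty\geq c\kappa^{2/(p-1)}$, and $w_\kappa\to0$ uniformly outside every neighborhood of $\Sigma$ as $\kappa\to\infty$.
\end{itemize}
In particular, there are infinitely many localized, nonradial, sign-changing profiles which are distinct modulo orthogonal transformations and sign.
\end{Thm}

\begin{Cor}\label{cor}
{\rm(a)} Under \eqref{P}, the self-similar solution of \eqref{heat} with profile $w_\kappa$ blows up only at the origin. As $t\to T$ it converges, locally uniformly in $\R^N\setminus\{0\}$, to a function which is homogeneous of degree $-2/(p-1)$ and has the sign of $\operatorname{Im}(z_1\cdots z_j)^\kappa$.

{\rm(b)} For every $N\geq4$ and every $p\in(p_S,5)$ there are infinitely many sign-changing profiles.
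\end{Cor}

\begin{Rem}
Theorem \ref{th2} covers $p=3$ and $p=2$ in all dimensions in which they are supercritical, namely $N\geq5$ and $N\geq7$. For $N\geq14$ it covers the whole interval $p_L<p\leq3$, which answers {\rm(Q2)}.

The upper bounds on $p$ in \eqref{P} come from \eqref{range}, and we do not claim that they are sharp. The theorem says nothing about $N=3$ or about positive nonradial profiles.
\end{Rem}

Section 2 introduces the limit problem and the effective weight. In Section 3 we define a modified functional. Section 4 produces its critical points and analyzes their concentration. The modifications are removed in Section 5, where the theorems are proved. The energy of the test functions is computed in the appendix.

\section{The limit problem}

From now on $\nabla$ denotes the gradient in $x$ unless stated otherwise, and $\frac{p+1}2\leq q\leq p$. Freezing the coefficients of \eqref{eqv} at $x_0$ and setting $X=m(x_0)(x-x_0)/\e$ leads to the Lane--Emden equation in the slab $\R^d\times(0,\pi)$. We only need its Sobolev constants
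\[
S_q=\inf_{0\neq U\in C_c^\infty(\R^d\times(0,\pi))}\frac{\int(|\nabla_XU|^2+U_\theta^2)}{\big(\int|U|^{q+1}\big)^{2/(q+1)}}.
\]
By \eqref{range}, the Sobolev inequality and $\int U^2\leq\int U_\theta^2$, we have $S_p>0$. Interpolation between $L^2$ and $L^{p+1}$ gives $S_q\geq S_p^{\alpha(q)}$, where $\alpha(q)\in(0,1]$ and $\alpha(q)\to1$ as $q\to p$. Hence
\begin{equation}\label{Sq}
\inf_qS_q>0,\qquad\liminf_{q\to p}S_q\geq S_p.
\end{equation}
If $D=n$, then by scaling $S_p$ is the best Sobolev constant of $\R^n$.

Define
\[
V=S_p^{D/2}\,a\,m^{D-d},\qquad V_*=V(x_*),\qquad\Pi=\{x\in\R^d:x_1=\dots=x_j\}.
\]

\begin{Lem}\label{lemV}
We have $\nabla V(x_*)=0$. For $x\in\Pi\cap\Omega$ with $x\neq x_*$,
\[
V(x)<V_*,\qquad(x-x_*)\cdot\nabla\log V(x)<0.
\]
\end{Lem}

\begin{proof}
On $\Pi\cap\Omega$ write $x_1=\dots=x_j=r$. Up to an additive constant,
\[
\log V=(d+j-D)\log r-\frac{jr^2}4+\Big(l\log x_d-\frac{x_d^2}4\Big).
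\]
Here the bracket is absent if $N=2j$, and its first term is absent if $l=0$. By \eqref{range} this function is strictly concave, and its critical point is $x_*$. Since $V$ is invariant under permutations of $x_1,\dots,x_j$, the vector $\nabla V(x_*)$ lies in $\Pi$, so it vanishes.
\end{proof}

We now fix some constants. Choose $\rho_0>0$ and $\Lambda\geq1$ such that $B_{\rho_0}(x_*)\Subset\Omega$ and
\begin{equation}\label{Lam}
|\nabla\log V(x)|\leq\Lambda|x-x_*|,\qquad V(x)\geq e^{-\Lambda|x-x_*|^2}V_*\qquad\text{in }B_{\rho_0}(x_*).
\end{equation}
Put $K=8\Lambda/\beta$. Then take $\rho\in(0,\rho_0/3)$ so small that
\begin{equation}\label{rho}
12K\rho^2\leq\frac12,\qquad e^{\rho^2}(1+4K\rho^2)\leq\frac43,\qquad e^{-\Lambda\rho^2}(1+12K\rho^2)^{-D/2}>\frac23.
\end{equation}
If $D=n$, one more smallness condition on $\rho$, independent of $\e$, is imposed in the appendix. Set
\[
B=B_\rho(x_*),\qquad 2B=B_{2\rho}(x_*),\qquad\Gamma=\{\xi\in\Pi:|\xi-x_*|\leq\rho/4\}.
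\]

\section{Function Spaces and Problem Setting}

For $0<\e\leq1$ let
\[
d\mu=\e^{-d}a(x)\,dx\,d\theta,\qquad\|v\|^2=\int_\Omega\big(\e^2|\nabla v|^2+m^2v_\theta^2+\e^2\beta v^2\big)d\mu .
\]
Here and below, $\int_E\cdots d\mu$ with $E\subset\Omega$ means integration over $E\times(0,\pi)$. Let $H$ be the completion in this norm of the functions in $C_c^\infty(\Omega\times(0,\pi))$ which are invariant under permutations of $x_1,\dots,x_j$.

Let $x_0\in\overline B$ and $r\leq2\rho$. Freezing coefficients and changing to the variable $X$ gives, for every $u\in H_0^1(B_r(x_0)\times(0,\pi))$,
\begin{equation}\label{sob}
\|u\|^2\geq e^{-Cr}S_q\,m(x_0)^2\big(a(x_0)m(x_0)^{-d}\big)^{\frac{q-1}{q+1}}\Big(\int|u|^{q+1}d\mu\Big)^{\frac2{q+1}}.
\end{equation}
For $q=p$ the coefficient on the right is $e^{-Cr}V(x_0)^{2/D}$. Applying \eqref{sob} to a cut-off of $v\in H$, we get
\begin{equation}\label{sob2}
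P_q(v):=\int_Bv_+^{q+1}d\mu\leq C\|v\|^{q+1}.
\end{equation}
The constants in \eqref{sob} and \eqref{sob2} do not depend on $\e$ or $q$.

Outside $B$ we truncate the nonlinearity. Put
\[
\tau=\frac\beta{2p},\qquad g(s)=\min\{s_+^q,\tau\e^2s_+\},\qquad G(s)=\int_0^sg.
\]
The Lipschitz constant of $g$ is at most $\e^2\beta/2$, and $g(s)/s$ is nondecreasing for $s>0$. Therefore
\begin{equation}\label{gG}
0\leq2G(s)\leq sg(s)\leq\tfrac12\e^2\beta s^2.
\end{equation}

Inside $B$ we tie the barycenter of $v$ to a point $\xi\in\Pi$. If $P_q(v)>0$, define
\begin{equation}\label{defb}
b=\frac1{P_q(v)}\int_Bx\,v_+^{q+1}d\mu\in\Pi\cap B,\qquad\omega=\frac1{1+K|\xi-b|^2},\qquad\zeta=2K\omega(\xi-b),
\end{equation}
and
\[
\mathcal N(\xi,v)=\frac{\omega P_q(v)}{q+1},\qquad h_{\xi,v}(x)=\omega\big(1+\zeta\cdot(x-b)\big).
\]
If $P_q(v)=0$, set $\mathcal N=0$. Where $P_q(v)>0$, differentiation gives
\begin{equation}\label{dN}
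\partial_v\mathcal N(\xi,v)\phi=\int_Bh_{\xi,v}v_+^q\phi\,d\mu,\qquad\partial_\xi\mathcal N=-\mathcal N\zeta,\qquad|\zeta|\leq\sqrt K.
\end{equation}
Both derivatives tend to zero with $P_q(v)$. Hence
\[
I(\xi,v)=\frac12\|v\|^2-\mathcal N(\xi,v)-\int_{\Omega\setminus B}G(v)\,d\mu
\]
is of class $C^1$ on $\Pi\times H$.

Suppose that $v\neq0$ and $\partial_vI(\xi,v)=0$. Testing with the negative part gives $v\geq0$. Testing with $v$ and using \eqref{gG} gives $P_q(v)>0$. All coefficients, including $h_{\xi,v}$, are invariant under the permutations. So $v$ is a weak solution of
\begin{equation}\label{mod}
L_\e v=1_B\,h\,v^q+1_{\Omega\setminus B}\,g(v),\qquad0\leq v\in H,\quad v\neq0,
\end{equation}
with $h=h_{\xi,v}$, and test functions need not be symmetric.

Since $q\leq\frac{n+2}{n-2}$, every solution of \eqref{mod} with affine $h$ is locally bounded \cite{BK}. It therefore lies in $W^{2,s}_{loc}(\Omega\times[0,\pi])$ for all $s<\infty$. If $|h-1|\leq\frac12$ on $B$, then testing with $v$ and using \eqref{gG} and \eqref{sob2} gives
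\begin{equation}\label{basic}
\|v\|^2\leq3P_q(v),\qquad P_q(v)\geq c_0>0,
\end{equation}
with $c_0$ independent of $\e$ and $q$.

Finally, if $e\in H\setminus\{0\}$ is nonnegative and supported in $B\times(0,\pi)$, then
\begin{equation}\label{ray}
\max_{s\geq0}I(\xi,se)=\frac{q-1}{2(q+1)}\mathcal M_q(\xi,e),\qquad
\mathcal M_q(\xi,e):=\Big(\frac{\|e\|^2}{P_q(e)^{2/(q+1)}}\Big)^{\frac{q+1}{q-1}}\omega^{-\frac2{q-1}}.
\end{equation}
The following estimate is proved in the appendix.

\begin{Prop}\label{test}
For each small $\e>0$ there are nonnegative functions $e_\xi\in H\setminus\{0\}$, $\xi\in\Gamma$, smooth in $(\xi,x,\theta)$ and supported in a fixed compact subset of $B\times(0,\pi)$, such that $M_{\e,q}:=\max_{\xi\in\Gamma}\mathcal M_q(\xi,e_\xi)$ satisfies
\[
M_{\e,p}\leq e^{\rho^2}V_*,\qquad\text{and}\qquad M_{\e,p}<V_*\ \text{ if }D=n.
\]
\end{Prop}

The functions $e_\xi$ do not depend on $q$, so $M_{\e,q}\to M_{\e,p}$ as $q\to p$ for fixed $\e$.

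\section{The modified problem}

\subsection{Minimax construction}

\begin{Prop}\label{minimax}
For each small $\e$ and each $q\in[\frac{p+1}2,p)$ there are $\xi\in\Gamma$ and a solution $v$ of \eqref{mod} with $h=h_{\xi,v}$ such that:
\begin{itemize}
\item[(a)] $\omega P_q(v)\leq M_{\e,q}+p-q$;
\item[(b)] either $\zeta=0$, or $|\xi-x_*|>\rho/8$ and $\zeta$ is a positive multiple of $\xi-x_*$.
\end{itemize}
\end{Prop}

\begin{proof}
For a large number $A$, define on $\Pi\times H$
\[
F(\xi,v)=I(\xi,v)-\psi(\xi),\qquad\psi(\xi)=\big(e^{A(|\xi-x_*|-\rho/8)_+}-1\big)^2.
\]
The function $\psi$ is $C^1$ and coercive, and $|\nabla\psi|\geq2A\psi$.

\emph{Step 1. The Palais--Smale condition.} Let $F(\xi_k,v_k)\to c$ and $F'(\xi_k,v_k)\to0$. Since $\mathcal N$ is homogeneous of degree $q+1$ in $v$, \eqref{gG} gives
\[
I-\frac{\partial_vI\,v}{q+1}\geq\frac{q-1}{4(q+1)}\|v\|^2,\qquad(q+1)\mathcal N\leq\|v\|^2-\partial_vI\,v.
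\]
Thus $\|v_k\|^2+\mathcal N(\xi_k,v_k)\leq C(1+|c|+\psi(\xi_k))$ for large $k$. By \eqref{dN},
\[
2A\psi(\xi_k)\leq|\nabla\psi(\xi_k)|\leq\sqrt K\,\mathcal N(\xi_k,v_k)+o(1)\leq C_1\big(1+|c|+\psi(\xi_k)\big),
\]
where $C_1$ is independent of $A$ and $c$. For $A>C_1$ the sequence is therefore bounded.

Pass to a subsequence with $\xi_k\to\xi$ and $v_k\rightharpoonup v$. Since $q<\frac{n+2}{n-2}$, we have $v_k\to v$ in $L^{q+1}(B\times(0,\pi))$. Testing $\partial_vI(\xi_k,v_k)$ with $v_k-v$ gives
\[
\|v_k-v\|^2=\int_{\Omega\setminus B}(g(v_k)-g(v))(v_k-v)\,d\mu+o(1)\leq\frac12\|v_k-v\|^2+o(1).
\]
Hence $v_k\to v$ in $H$.

\emph{Step 2. Linking.} By \eqref{sob2} and \eqref{gG} there is $\delta>0$ such that
\[
\inf_{\|v\|=\delta}F(x_*,v)\geq\tfrac14\delta^2-C\delta^{q+1}>0.
\]
Choose $s_0$ with $s_0\|e_\xi\|>\delta$ and $I(\xi,s_0e_\xi)\leq0$ for all $\xi\in\Gamma$. Let $Q=\Gamma\times[0,s_0]$ and $\gamma_0(\xi,s)=(\xi,se_\xi)$. For large $A$ we have $\psi\geq M_{\e,q}$ on the boundary of $\Gamma$ in $\Pi$, and so $F\circ\gamma_0\leq0$ on $\partial Q$. Set
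\[
c=\inf_\gamma\max_QF\circ\gamma,
\]
where $\gamma=(\gamma_1,\gamma_2)\in C(Q,\Pi\times H)$ runs over the maps equal to $\gamma_0$ on $\partial Q$.

On $\partial Q$ the map $(\gamma_1-x_*,\|\gamma_2\|-\delta)$ coincides with $(\xi-x_*,s\|e_\xi\|-\delta)$, which has Brouwer degree one. So it has a zero in $Q$. Together with \eqref{ray} this gives
\[
0<c\leq\frac{q-1}{2(q+1)}M_{\e,q}.
\]
As $c>\max_{\partial Q}F\circ\gamma_0$, the general minimax principle \cite[Theorem 2.9]{W} provides a Palais--Smale sequence at level $c$. By Step 1 there is a critical point $(\xi,v)$ of $F$ at this level. Since $c>0$, we have $v\neq0$, so $v$ solves \eqref{mod}.

\emph{Step 3. Conclusion.} The equation $\partial_\xi F=0$ reads $\mathcal N\zeta=\nabla\psi(\xi)$, which gives (b). By \eqref{gG},
\begin{equation}\label{Nbound}
\frac{q-1}2\mathcal N\leq I-\frac12\partial_vI\,v=c+\psi(\xi).
\end{equation}
Hence $2A\psi(\xi)\leq\sqrt K\mathcal N\leq\frac{2\sqrt K}{q-1}(c+\psi(\xi))$. The upper bound for $c$ does not depend on $A$, so $\psi(\xi)\to0$ as $A\to\infty$. For large $A$ this implies $\xi\in\Gamma$, and \eqref{Nbound} implies (a).
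\end{proof}

\subsection{Blow-up analysis}
The next lemma will be applied both when $\e\to0$ and when $\e$ is fixed.

\begin{Lem}\label{conc}
Let $\e_i\in(0,1]$ and $q_i\to p$ with $q_i\leq p$. Let $h_i\to h$ be affine functions with $|h_i-1|\leq12K\rho^2$ on $B$. Let $v_i$ be corresponding solutions of \eqref{mod} such that $\limsup P_{q_i}(v_i)\leq\frac43V_*$ and
\begin{equation}\label{L2}
\e_i^2\int_{2B}v_i^2\,d\mu\to0.
\end{equation}
Then, along a subsequence, there is $\bar x\in\Pi\cap\overline B$ with the following properties.
\begin{itemize}
\item[(a)] The $x$-marginals of $1_Bv_i^{q_i+1}d\mu$ converge weakly to $\nu_0\delta_{\bar x}$, where $\nu_0\geq V(\bar x)h(\bar x)^{-D/2}$.
\item[(b)] $\|\eta v_i\|\to0$ for every $\eta\in C_c^\infty(2B)$ with $\eta(\bar x)=0$.
\item[(c)] If $\bar x\in B$, then $\nabla\log V(\bar x)=2\beta\,\nabla\log h(\bar x)$.
\item[(d)] If $h_i\equiv1$ and $v_i^{q_i-1}\leq\tau\e_i^2$ for $|x-x_*|\geq\rho/2$, then $\bar x=x_*$ and $\nu_0\geq V_*$.
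\end{itemize}
Condition \eqref{L2} holds automatically if $\e_i\to0$.
\end{Lem}

\begin{proof}
By \eqref{basic}, $\|v_i\|$ is bounded. The Poincar\'e inequality in $\theta$ then bounds $\int_{2B}v_i^2d\mu$, which proves the last assertion. Along a subsequence, the marginals in (a) converge to a measure $\nu$ on $\overline B$ with $c_0\leq\nu(\overline B)\leq\frac43V_*$.

For $\eta\in C_c^\infty(2B)$, test \eqref{mod} with $\eta^2v_i$. By \eqref{gG} and \eqref{L2},
\begin{equation}\label{loc}
\|\eta v_i\|^2=\int_B\eta^2h_iv_i^{q_i+1}d\mu+\int_{\Omega\setminus B}\eta^2v_ig(v_i)\,d\mu+\e_i^2\int|\nabla\eta|^2v_i^2d\mu\ \longrightarrow\ \int\eta^2h\,d\nu.
\end{equation}
Let $x_0\in\operatorname{supp}\nu$ and $r<\rho$. For $\eta\in C_c^\infty(B_r(x_0))$, \eqref{loc}, \eqref{sob} and \eqref{Sq} yield
\[
e^{-Cr}V(x_0)^{2/D}\Big(\int|\eta|^{p+1}d\nu\Big)^{1-2/D}\leq\int\eta^2h\,d\nu.
\]
Let $\eta$ increase to the indicator function of $B_r(x_0)$, divide by $\nu(B_r(x_0))^{1-2/D}>0$, and let $r\to0$. Using \eqref{Lam} and \eqref{rho}, we obtain
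\[
\nu(\{x_0\})\geq V(x_0)h(x_0)^{-D/2}>\tfrac23V_*.
\]
So the support of $\nu$ is a single point $\bar x$. It lies in $\Pi$ because $\nu$ is invariant under the permutations. This proves (a), and (b) follows from \eqref{loc}.

Now let $\bar x\in B$. Dropping the index $i$, put
\[
f_1=\e^2|\nabla v|^2,\qquad f_2=m^2v_\theta^2,\qquad f_3=hv^{q+1}.
\]
By (a), (b) and \eqref{L2}, along a subsequence the marginals of $f_k\,d\mu$ converge in $B$ to $E_k\delta_{\bar x}$, with $E_3>0$. By \eqref{loc}, $E_1+E_2=E_3$. Hence
\[
E:=\frac{E_1+E_2}2-\frac{E_3}{p+1}=\frac{E_3}D>0.
\]
For $Y\in C_c^\infty(B,\R^d)$, the function $Y\cdot\nabla v$ vanishes at $\theta=0,\pi$. Testing \eqref{mod} with it and integrating by parts in $x$ gives the Pohozaev identity
\begin{multline*}
\int_B\Big[\e^2\sum_{k,k'}\partial_kY_{k'}\,\partial_kv\,\partial_{k'}v-(Y\cdot\nabla\log m)f_2+(Y\cdot\nabla\log h)\frac{f_3}{q+1}\Big]d\mu\\
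=\int_B(\operatorname{div}Y+Y\cdot\nabla\log a)\Big(\frac{f_1+f_2+\e^2\beta v^2}2-\frac{f_3}{q+1}\Big)d\mu.
\end{multline*}
Take $Y=x-\bar x$ near $\bar x$ and pass to the limit. This gives $E_1=d\,E$, and so $E_2=(D-d)E$. Next take $Y$ constant near $\bar x$. This gives
\[
E\,\nabla\log a(\bar x)+(D-d)E\,\nabla\log m(\bar x)=\frac{D}{p+1}E\,\nabla\log h(\bar x).
\]
Since $\frac D{p+1}=2\beta$, we have proved (c).

In the situation of (d), the mass of $1_Bv_i^{q_i+1}d\mu$ in $\{|x-x_*|\geq\rho/2\}$ tends to zero by \eqref{L2}. Hence $\bar x\in B$, and (c) gives $\nabla V(\bar x)=0$. Lemma \ref{lemV} shows that $\bar x=x_*$, and (a) gives $\nu_0\geq V_*$.
\end{proof}

\begin{Lem}\label{decay}
In Lemma \ref{conc}, suppose that $\e_i\to0$, $h_i\equiv1$ and $\bar x=x_*$. Then for each $\varrho\in(0,\rho)$ there are $C,c>0$ such that, for large $i$,
\[
v_i(x,\theta)\leq Ce^{-c/\e_i}\qquad\text{whenever }|x-x_*|\geq\varrho.
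\]
\end{Lem}

\begin{proof}
Let $\mathcal R=\{\varrho/2\leq|x-x_*|\leq3\rho/2\}$. For $x_0\in\mathcal R$ and $|X|<3$, put $U_i(X,\theta)=v_i(x_0+\e_iX,\theta)$, extended by zero for $\theta\notin(0,\pi)$. By Lemma \ref{conc}(b), $U_i\to0$ in $H^1$, uniformly in $x_0$.

The function $U_i$ is a weak subsolution of a uniformly elliptic equation in divergence form with right-hand side $C(1+U_i^{4/(n-2)})U_i$, and $U_i^{4/(n-2)}\to0$ in $L^{n/2}$. The Brezis--Kato iteration \cite{BK} gives $U_i\to0$ in $L^s(\{|X|<2\})$ for every $s<\infty$. The local maximum estimate \cite[Theorem 8.17]{GT} then shows that $v_i\to0$ uniformly on $\mathcal R\times[0,\pi]$. In particular, for large $i$,
\[
L_{\e_i}v_i\leq v_i^{q_i}\leq\tfrac18m^2v_i\quad\text{in }\mathcal R\times(0,\pi).
\]

Let $\varrho\leq|x_0-x_*|\leq\rho$ and $c_1=\frac14\min_{\mathcal R}m$. On $B_{\varrho/2}(x_0)\times[0,\pi]$ consider the positive function
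\[
\Phi=\cos\Big(\frac{2\theta-\pi}4\Big)\sum_{k=1}^d\cosh\frac{c_1(x-x_0)_k}{\e_i}.
\]
For large $i$ it satisfies $L_{\e_i}\Phi\geq(\frac14m^2-c_1^2-C\e_i)\Phi>\frac18m^2\Phi$. By the maximum principle, $v_i/\Phi$ attains its maximum on the boundary of this cylinder. Now $v_i=0$ for $\theta=0,\pi$, while $\Phi\geq\frac14\exp\big(c_1\varrho/(2\sqrt d\,\e_i)\big)$ for $|x-x_0|=\varrho/2$. This proves the estimate at $x_0$.

Finally, let $\lambda>\max_{\partial B\times[0,\pi]}v_i$. The function $1_{\Omega\setminus B}(v_i-\lambda)_+$ belongs to $H$. Testing \eqref{mod} with it and using $g(s)\leq\frac12\e_i^2\beta s$ for $s\geq0$, we see that it vanishes. So the estimate also holds outside $B$.
\end{proof}

\section{The Reduced Problem}

It remains to show that $\zeta=0$, that the truncation is inactive, and that one can let $q\to p$.

\begin{Prop}\label{red}
There is $\e_0>0$ with the following property. For each $\e\in(0,\e_0)$ and all $q<p$ close enough to $p$, depending on $\e$, the pair $(\xi,v)$ of Proposition \ref{minimax} satisfies $h_{\xi,v}\equiv1$ and
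\begin{equation}\label{good}
P_q(v)\leq M_{\e,q}+p-q,\qquad v^{q-1}\leq\tau\e^2\ \text{ for }|x-x_*|\geq\rho/2.
\end{equation}
In particular, $L_\e v=v^q$ in $\Omega\times(0,\pi)$.
\end{Prop}

\begin{proof}
Otherwise the conclusion fails for pairs $(\xi_i,v_i)$ with $\e_i\to0$, $q_i\to p$ and $M_{\e_i,q_i}\leq M_{\e_i,p}+1/i$. Let $b_i,\omega_i,\zeta_i$ be given by \eqref{defb}, and let $h_i=h_{\xi_i,v_i}$. Since $|\xi_i-b_i|\leq2\rho$,
\[
\omega_i\geq\frac1{1+4K\rho^2}\geq\frac12,\qquad|\zeta_i|\leq4K\rho,\qquad|h_i-1|\leq12K\rho^2\ \text{ on }B.
\]
Pass to a subsequence such that $\xi_i,b_i,\omega_i,\zeta_i,h_i$ converge to $\bar\xi,\bar b,\bar\omega,\bar\zeta,h$. By Propositions \ref{test} and \ref{minimax},
\begin{equation}\label{upper}
\limsup\omega_iP_{q_i}(v_i)\leq e^{\rho^2}V_*.
\end{equation}
In view of \eqref{rho}, Lemma \ref{conc} applies. Its part (a) gives $\bar b=\bar x$. Consequently
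\[
h(\bar x)=\bar\omega=\frac1{1+K|\bar\xi-\bar x|^2},\qquad\nabla\log h(\bar x)=\bar\zeta=2K\bar\omega(\bar\xi-\bar x).
\]

We first show that $\bar x\in B$. Since $D/2=1+2\beta$, Lemma \ref{conc}(a) and \eqref{upper} give $V(\bar x)\bar\omega^{-2\beta}\leq e^{\rho^2}V_*$. Using \eqref{Lam} and $\log(1+s)\geq s/2$ on $[0,1]$, we get
\[
\beta K|\bar\xi-\bar x|^2\leq2\beta\log\big(1+K|\bar\xi-\bar x|^2\big)\leq2\Lambda\rho^2.
\]
As $K=8\Lambda/\beta$, this means $|\bar\xi-\bar x|\leq\rho/2$. Hence $|\bar x-x_*|\leq3\rho/4$.

Lemma \ref{conc}(c) now gives $\nabla\log V(\bar x)=2\beta\bar\zeta$. By \eqref{Lam},
\begin{equation}\label{close}
K|\bar\xi-\bar x|\leq|\bar\zeta|\leq\frac\Lambda{2\beta}|\bar x-x_*|=\frac K{16}|\bar x-x_*|.
\end{equation}
It follows that $(\bar x-x_*)\cdot(\bar\xi-x_*)\geq0$. By Proposition \ref{minimax}(b), $\bar\zeta$ is a nonnegative multiple of $\bar\xi-x_*$. Therefore
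\[
(\bar x-x_*)\cdot\nabla\log V(\bar x)\geq0.
\]
Lemma \ref{lemV} forces $\bar x=x_*$, and then \eqref{close} gives $\bar\xi=x_*$.

Thus $|\xi_i-x_*|<\rho/8$ for large $i$. Proposition \ref{minimax}(b) yields $\zeta_i=0$, so $b_i=\xi_i$, $\omega_i=1$ and $h_i\equiv1$. Proposition \ref{minimax}(a) and Lemma \ref{decay} with $\varrho=\rho/2$ now give \eqref{good} for large $i$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Fix $\e\in(0,\e_0)$. Let $v_i$ be the solutions of Proposition \ref{red} for a sequence $q_i\uparrow p$. They are bounded in $H$ by \eqref{basic} and \eqref{good}. Along a subsequence they converge weakly and almost everywhere to some $v_\e\geq0$, and $v_i^{q_i}\rightharpoonup v_\e^p$ in $L_{loc}^{(p+1)/p}$. Hence
\begin{equation}\label{final}
L_\e v_\e=v_\e^p,\qquad P_p(v_\e)\leq M_{\e,p},\qquad v_\e^{p-1}\leq\tau\e^2\ \text{ for }|x-x_*|\geq\rho/2.
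\end{equation}

Suppose that $v_\e=0$. If $D>n$, then $p$ is subcritical in dimension $n$, and the Rellich theorem gives $P_{q_i}(v_i)\to0$. This contradicts \eqref{basic}. If $D=n$, the Rellich theorem still gives \eqref{L2}. Then Lemma \ref{conc}(d) and \eqref{good} yield $V_*\leq\nu_0\leq M_{\e,p}$, which contradicts Proposition \ref{test}.

So $v_\e\neq0$, and $v_\e$ solves \eqref{mod} with $q=p$ and $h\equiv1$. It is locally bounded, hence bounded by \eqref{final}. Its odd $2\pi$-periodic extension in $\theta$ is a weak, hence classical, solution of $L_\e v=|v|^{p-1}v$ in $\Omega\times\R$. By the strong maximum principle, $v_\e>0$ in $\Omega\times(0,\pi)$. The Poincar\'e inequality in $\theta$ and the equation give
\[
\int_\Omega(m^2+\e^2\beta)v_\e^2\,d\mu\leq\|v_\e\|^2\leq\sup v_\e^{p-1}\int_Bv_\e^2\,d\mu+\tau\e^2\int_\Omega v_\e^2\,d\mu.
\]
Therefore $\sup v_\e^{p-1}\geq\min_{\overline B}m^2$.

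Finally, let $\e_i\to0$ be any sequence. By \eqref{final}, Lemma \ref{conc}(d) and Lemma \ref{decay} apply to a subsequence of $v_{\e_i}$, with $q_i=p$. This proves the last assertion of the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
Define $w=w_\kappa$ by \eqref{lift}, using the odd periodic extension of $v_{1/\kappa}$. It is bounded and solves \eqref{eqw} outside the set $Z$ formed by the subspaces $\{z_k=0\}$ and, if $N\geq2j+2$, the subspace $\{y'=0\}$. These have codimension at least two, so $Z$ has zero capacity and is removable for bounded solutions. Thus $w$ extends to a $C^2$ solution in $\R^N$. Property (iii) follows from Theorem \ref{th1}.

Property (i) holds outside $Z$ by construction. The rotation $z_1\mapsto e^{\mathrm i\pi/\kappa}z_1$ and the conjugation of all the $z_k$ both reverse the sign of $w$. Also, $w$ is invariant under the rotations of the $z_k$ which preserve $z_1\cdots z_j$. Hence $w=0$ wherever $\operatorname{Im}(z_1\cdots z_j)^\kappa=0$. At the remaining points of $Z$, (i) follows from the strong maximum principle.

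To prove (ii), let $\mathcal A=-\Delta+\frac12y\cdot\nabla_y+\beta-|w|^{p-1}$, so that $\mathcal Aw=0$. By \eqref{final}, $|w|^{p-1}\leq\beta/2$ for large $|y|$. For any $\gamma\in\R$,
\[
\mathcal A|y|^{-\gamma}=\Big(\beta-\frac\gamma2-|w|^{p-1}+O(|y|^{-2})\Big)|y|^{-\gamma}.
\]
Outside a large ball, $|y|$ is thus a supersolution tending to infinity, so the comparison principle holds there for bounded functions. Since $|y|^{-\beta/2}$ is also a supersolution there, $|w|\leq C|y|^{-\beta/2}$. Equivalently, $|w|^{p-1}\leq C|y|^{-1/2}$. Consequently, for large $|y|$,
\[
\mathcal A\big(|y|^{-2\beta}-|y|^{-2\beta-1/4}\big)\geq\tfrac18|y|^{-2\beta-1/4}-C|y|^{-2\beta-1/2}>0.
\]
A second comparison proves (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
(a) By (ii), $|u(y,t)|\leq C(\sqrt{T-t}+|y|)^{-2\beta}$, while $\|u(\cdot,t)\|_\infty\to\infty$. So the origin is the only blow-up point. By interior parabolic estimates, $u$ extends as a classical solution up to $t=T$ away from the origin. The scaling invariance of $u$ makes $u(\cdot,T)$ homogeneous of degree $-2\beta$. The parabolic strong maximum principle, applied in each nodal domain, gives its sign.

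(b) The only case not contained in \eqref{P} is $N\geq5$ and $3<p<5$. There we take the profiles in $\R^4$ and let them be constant in the other variables.
\end{proof}

\appendix
\section{Energy expansion}

We prove Proposition \ref{test}, treating the two cases separately.

\begin{Lem}
Proposition \ref{test} holds if $D>n$.
\end{Lem}

\begin{proof}
By Schwarz symmetrization in $X$ and mollification, there is a nonnegative $U\in C_c^\infty(\R^d\times(0,\pi))$, radial in $X$, whose Sobolev quotient $S(U)$ satisfies $(S(U)/S_p)^{D/2}<e^{\rho^2}$. Put
\[
e_\xi(x,\theta)=U\big(m(\xi)(x-\xi)/\e,\theta\big).
\]
For small $\e$ this function belongs to $H$, because $\xi\in\Pi$. As $\e\to0$, uniformly for $\xi\in\Gamma$,
\[
\|e_\xi\|^2\to(am^{2-d})(\xi)\int(|\nabla_XU|^2+U_\theta^2),\qquad P_p(e_\xi)\to(am^{-d})(\xi)\int U^{p+1},\qquad b\to\xi.
\]
Hence $\mathcal M_p(\xi,e_\xi)\to V(\xi)(S(U)/S_p)^{D/2}$ uniformly. Since $V\leq V_*$ on $\Gamma$, the claim follows.
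\end{proof}

In the critical case we use the classical expansion of Aubin \cite{A}. Consider a Riemannian manifold of dimension $n\geq4$, with scalar curvature $R$ and Laplacian $\Delta=\operatorname{div}\nabla$. Let $W$ and $f>0$ be smooth functions on it. Let $r$ be the distance to a point $O$, and set
\[
u_\delta=\chi(r)(\delta^2+r^2)^{-\frac{n-2}2},
\]
where $\chi\geq0$ is a fixed smooth cut-off, equal to one near zero and supported in a normal ball. Then, as $\delta\to0$,
\begin{equation}\label{aubin}
\frac{\int(|\nabla u_\delta|^2+Wu_\delta^2)}{\big(\int fu_\delta^{2n/(n-2)}\big)^{(n-2)/n}}=S\,f(O)^{-\frac{n-2}n}\Big(1+\big(c_n\,\mathcal C(O)+o(1)\big)\vartheta(\delta)\Big),
\end{equation}
where
\[
\mathcal C=\frac{4(n-1)}{n-2}W-R-\frac{n-4}2\,\frac{\Delta f}f.
\]
Here $S$ is the Sobolev constant of $\R^n$ and $c_n>0$. The rate is $\vartheta(\delta)=\delta^2$ if $n\geq5$ and $\vartheta(\delta)=\delta^2\log(1/\delta)$ if $n=4$. Formula \eqref{aubin} comes from Taylor expansion in normal coordinates, where the linear term of $f$ integrates to zero. It is uniform for $O$ in a compact set.

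\begin{Lem}
Proposition \ref{test} holds if $D=n$, provided $\rho$ is small enough, independently of $\e$.
\end{Lem}

\begin{proof}
Here $n\geq4$ by \eqref{range}, $\beta=\frac{n-2}4$ and $V=S^{n/2}am$. Put $\sigma=\e\theta$ and $\phi=-\log(am)$. Give $\Omega\times\R$ the metric $dx^2+m^{-2}d\sigma^2$. Then $d\mu=\e^{-n}e^{-\phi}d\mathrm{vol}$. For $v=e^{\phi/2}u\geq0$ supported in $B\times\{0<\sigma<\e\pi\}$, integration by parts gives
\[
\frac{\|v\|^2}{P_p(v)^{2/(p+1)}}=\frac{\int(|\nabla u|^2+Wu^2)\,d\mathrm{vol}}{\big(\int fu^{2n/(n-2)}d\mathrm{vol}\big)^{(n-2)/n}},\qquad
W=\beta-\frac{\Delta\phi}2+\frac{|\nabla\phi|^2}4,\quad f=e^{\frac{2\phi}{n-2}},
\]
with gradients and Laplacian taken in this metric. The function $\mathcal C$ depends only on $x$, and not on $\e$.

By Lemma \ref{lemV}, $\nabla\phi(x_*)=0$. At $x_*$ we therefore have $\Delta\phi=\Delta_x\phi$ and
\[
\mathcal C=n-1-R-3\Delta_x\phi.
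\]
Direct differentiation at $x_*$ gives
\[
\Delta_x\log m=\frac{3-2/j}{r_*^2},\qquad|\nabla_x\log m|^2=\frac1{jr_*^2}.
\]
The scalar curvature of the warped metric is $R=-2m\Delta_x(1/m)$. Hence, at $x_*$,
\[
R=\frac{6(1-1/j)}{r_*^2}>0,\qquad
\Delta_x\phi\geq\frac d2+\frac j{r_*^2}-\Delta_x\log m=\frac d2+\frac{(j-1)(j-2)}{jr_*^2}\geq\frac d2.
\]
Since $n-1=d$, we conclude that $\mathcal C(x_*)<-d/2$. We require $\rho$ to be so small that $\mathcal C<0$ on $\Gamma$.

Now fix $\e$. For $\xi\in\Gamma$ let $e_\xi=e^{\phi/2}u_\delta$, where $u_\delta$ is centered at $(x,\sigma)=(\xi,\e\pi/2)$. Choose $\chi$ so that all the supports lie in a compact subset of $B\times\{0<\sigma<\e\pi\}$. The permutations of $x_1,\dots,x_j$ are isometries which fix the center and preserve $\phi$, so $e_\xi\in H$.

In normal coordinates, $(x-\xi)f\,d\mathrm{vol}$ has a density which is linear up to an error $O(r^2)$. The linear part integrates to zero against $u_\delta^{2n/(n-2)}$. Hence $b-\xi=O(\delta^2)$ and $\omega=1+O(\delta^4)$. By \eqref{ray} and \eqref{aubin}, uniformly on $\Gamma$,
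\[
\mathcal M_p(\xi,e_\xi)=V(\xi)\Big(1+\frac n2\big(c_n\mathcal C(\xi)+o(1)\big)\vartheta(\delta)\Big).
\]
For small $\delta$ the right-hand side is strictly less than $V(\xi)\leq V_*$ on the compact set $\Gamma$. Thus $M_{\e,p}<V_*$.
\end{proof}

\end{document}
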